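\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\def\m{\mathfrak m}
\def\rr{\mathcal R}
\def\J{\mathcal J}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\OO{\mathcal O}

\title[Syzygies of Powers of Primary Ideals]{On Syzygies of Powers of Primary Ideals with Partially Linear Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

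\begin{document}

\begin{abstract}
Let $I$ be an ideal of finite colength in a polynomial ring in $n$ variables whose resolution is linear for $s$ steps. In characteristic zero, Yang proved that $I^t$ has a linear resolution once $st\geq n-1$. We show that no linearity is guaranteed below this threshold. Over any field, whenever $t\geq 2$ and $st\leq n-2$, the power $I^t$ can fail to be linearly presented, and it can fail to be virtually linear for two steps. In characteristic zero, this determines exactly when partial linearity passes to powers. The nonlinear relations come from modified Jacobian dual iterations over a complete intersection ring.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns how much of the linearity of a free resolution is inherited by the powers of an ideal. Let $S$ be a polynomial ring in $n$ variables over a field $k$, with homogeneous maximal ideal $\m$. For a finite graded module $M$, write $\tau_i(M)$ for the largest degree in which $\Tor_i^S(M,k)$ is nonzero. An ideal $I$ generated in degree $d$ is \textit{linear for $s$ steps} if $\tau_i(I)\leq d+i$ for all $i\leq s$. When $s=1$, it is \textit{linearly presented}. The relations on $I^t$ are the equations of degree $t$ of the Rees algebra $\rr(I)$, so methods for finding such equations apply to this question.

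We first recall what is known. For arbitrary ideals, even a linear resolution need not pass to the square \cite{Sturmfels,Conca}. Ideals primary to $\m$ behave better. Eisenbud, Huneke, and Ulrich showed that if such an ideal is linear for $s\geq 1$ steps, then $I^t=\m^{td}$ for $t\gg0$, and that $I^2=\m^{2d}$ if $2s\geq n-1$ \cite[1.2 and 1.3]{EHU}. In the preprint version of their paper they made two predictions \cite[Conjecture 1.5]{EHU0}:
\begin{enumerate}[(1)]
\item $I^t$ is linear for $st$ steps;
\item $I^t=\m^{td}$ as soon as $st\geq n-1$.
\end{enumerate}
The second holds for monomial ideals \cite[8.1]{EHU}. In characteristic zero it was recently proved by Yang, first for $s=1$ \cite{Yang1} and then in general \cite{Yang2}.

The first prediction is known to be false as stated. The published paper contains a linearly presented ideal whose square is not linearly presented \cite[Example 7.10]{EHU}; we quote this example from the account in \cite[Section 1]{Yang1}. We therefore do not claim the first counterexample to (1). The problem we address is to determine for which $n$, $s$, and $t$ this prediction, or any weakening of it, is true. One could still expect $I^t$ to be partly linear when $n$ is small, when $s$ is large, or when $t$ falls just short of the bound in (2). To our knowledge this has not been decided. Our main result, proved in Section~\ref{powersec}, excludes all of these possibilities.

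\begin{theorem}\label{main}
Let $k$ be any field and let $s\geq1$, $n\geq 2s+2$, and $d\geq 2(s+1)n^2$. There is an $\m$-primary ideal $I\subset S$, generated in degree $d$ and linear for $s$ steps, such that
$$\tau_1(I^t)\ \geq\ td+2+\frac{(n-1-st)\,d}{s+1}-2n^2\ \geq\ td+2$$
for every $t\geq2$ with $st\leq n-2$. In particular, none of these powers is linearly presented.
\end{theorem}

Yang's theorem only requires $I$ to be \textit{virtually linear} for $s$ steps, meaning that the linear strand is exact in this range after sheafification. One may ask whether (1) becomes true in this weaker sense. Virtual linear presentation does pass to powers (Remark~\ref{onestep}), but nothing further does.

\begin{theorem}\label{virtual}
Let $k$ be any field and let $s\geq 1$, $t\geq2$, and $n\geq st+2$. There is an $\m$-primary ideal $I\subset S$, linear for $s$ steps, such that $I^t$ is not virtually linear for two steps.
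\end{theorem}

Together with Yang's theorem, these results solve the problem over $\mathbb C$.

\begin{corollary}\label{classification}
Let $k=\mathbb C$ and fix $n\geq 2$, $s\geq1$, and $t\geq2$. Let $I$ range over all $\m$-primary ideals which are linear for $s$ steps. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $st\geq n-1$.
\item $I^t$ is always a power of $\m$.
\item $I^t$ is always linear for $st$ steps.
\item $I^t$ is always linearly presented.
\item $I^t$ is always virtually linear for two steps.
\end{enumerate}
\end{corollary}

Our examples have large degree, and we say nothing about ideals generated by quadrics or cubics.

The method comes from Weaver's work on Rees algebras over hypersurface rings \cite{Weaver}. There the equation of the hypersurface is appended to the Jacobian dual as an extra column, and iterated determinants produce equations of the Rees algebra. These are shown to be all the equations by writing the defining ideal as the extra equation times a fractional ideal. This builds on Boswell and Mukundan \cite{BM}, Kustin, Polini, and Ulrich \cite{KPU}, and Cox, Hoffman, and Wang \cite{CHW}.

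We append $n-2$ such columns, working over the complete intersection ring $k[x,y,z_1,\ldots,z_{n-2}]/(z_1^e,\ldots,z_{n-2}^e)$. We regard this as a binary polynomial ring over an Artinian base. The new point is to choose the presentation matrix so that the iterated equations on the closed fiber are obstructed in every direction of the base. They become equations only after multiplication by an element close to the socle, which forces minimal equations of very large degree.

The paper is arranged as follows.

In Section~\ref{prelims} we fix terminology and record two standard lemmas.

In Section~\ref{cisec} we introduce an almost complete intersection $J$ with a small resolution, and compare its Rees algebra with one over a complete intersection ring.

In Section~\ref{itsec} we construct an equation of $\rr(J)$ in each degree $t$ and prove that it is a minimal relation on $J^t$.

In Section~\ref{powersec} we truncate $J$ to prove Theorem~\ref{main}.

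Finally, in Section~\ref{virtualsec} we prove Theorem~\ref{virtual} and Corollary~\ref{classification}.

\section{Notation and Preliminaries}\label{prelims}

Throughout, $k$ is an arbitrary field and all ideals are homogeneous.

\subsection{Rees Algebras and Relations on Powers}

Let $H=(g_1,\ldots,g_r)\subset S$ be generated by forms of degree $e$. The \textit{defining ideal} $\J$ of $\rr(H)$ is the kernel of the map $S[T_1,\ldots,T_r]\to\rr(H)=\bigoplus_t H^t$ sending $T_i$ to $g_i\in[\rr(H)]_1$. Write $\J_t$ for its component of degree $t$ in the $T_i$. We grade $\J_t$ by setting $\deg T_i=e$.

\begin{lemma}\label{relations}
For $j>te$ one has $\Tor_1^S(H^t,k)_j\cong(\J_t/\m\J_t)_j$.
\end{lemma}

\begin{proof}
The module $\J_t$ is the kernel of a surjection onto $H^t$ from a free module generated in degree $te$. Tensor the resulting short exact sequence with $k$.
\end{proof}

\subsection{Truncations and Linear Strands}

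The next lemma is a form of the truncation principle \cite[1.7]{EHU0}.

\begin{lemma}\label{truncation}
Let $H$ be generated in degree $e$, let $d\geq e$, and set $I=\m^{d-e}H$. The natural map $\Tor_i^S(I,k)_j\to\Tor_i^S(H,k)_j$ is surjective for $j\geq d+i$ and bijective for $j>d+i$. In particular, if $\tau_i(H)\leq d+i$ for all $i\leq s$, then $I$ is linear for $s$ steps.
\end{lemma}

\begin{proof}
The module $H/I$ vanishes in degrees at least $d$. The Koszul complex then shows that $\Tor_i^S(H/I,k)$ vanishes in degrees at least $d+i$. Now use the long exact sequence of $\Tor$.
\end{proof}

Let $I$ be generated in degree $d$. The \textit{linear strand} $L_\bullet$ is the subcomplex of the minimal resolution of $I$ whose $i$th term consists of the summands $S(-d-i)$. Following \cite{Yang2}, $I$ is \textit{virtually linear for $s$ steps} if
$$L_s\longrightarrow\cdots\longrightarrow L_0\longrightarrow I\longrightarrow0$$
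becomes exact after sheafifying on $\mathbb P^{n-1}$. This holds whenever $I$ is linear for $s$ steps. The following result is used only for Corollary~\ref{classification}.

\begin{theorem}[{\cite[1.2]{Yang2}}]\label{yang}
Let $k=\mathbb C$ and let $I$ be an $\m$-primary ideal generated in degree $d$ and virtually linear for $s\geq1$ steps. Then $I^t=\m^{td}$ whenever $st\geq n-1$.
\end{theorem}

\section{Ideals of Complete Intersection Rings}\label{cisec}

We now introduce the ideal from which all of our examples are obtained.

\begin{setting}\label{setting}
Let $n\geq3$, $a=n-2$, and $S=k[x,y,z_1,\ldots,z_a]$. Fix an integer $e>a$ and put $b=e-a$. Set
$$q=\sum_{i=1}^a x^{a-i}y^{i-1}z_i,\qquad f_1=x^by^a,\qquad f_2=x^e+qy^b,\qquad f_3=y^e.$$
Let $J_0=(f_1,f_2,f_3)$ and $J=J_0+(z_1^e,\ldots,z_a^e)$. Lastly, let
$$\Lambda=k[z_1,\ldots,z_a]/(z_1^e,\ldots,z_a^e),\qquad R=S/(z_1^e,\ldots,z_a^e)=\Lambda[x,y].$$
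\end{setting}

The ideal $(x^a,y^a,q)$ belongs to McCullough's family of ideals with few generators and large projective dimension \cite{McC}. This is the reason for the choice of $q$, although we use no result about that family.

\begin{proposition}\label{resolution}
The ideal $J$ is $\m$-primary and generated in degree $e$, and $\tau_i(J)\leq(i+1)e$ for all $i\geq 0$.
\end{proposition}

\begin{proof}
The first two claims are clear. Up to sign, $f_1,f_2,f_3$ are the maximal minors of
$$\psi=\begin{bmatrix}x^a&y^b\\-y^a&0\\q&-x^b\end{bmatrix}.$$
As $f_2$ and $f_3$ are coprime, the Hilbert--Burch theorem gives a resolution
$$0\to S(-e-a)\oplus S(-e-b)\overset{\psi}{\longrightarrow}S(-e)^3\to S\to S/J_0\to0.$$
Thus $S/J_0$ is Cohen--Macaulay of dimension $a$, and the system of parameters $z_1^e,\ldots,z_a^e$ is a regular sequence on it. Tensoring this resolution with the Koszul complex of the sequence therefore resolves $S/J$. In both factors the $j$th term is generated in degrees at most $je$, so the same is true of the product.
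\end{proof}

\begin{notation}\label{notation}
Let $\J\subset S[T_1,T_2,T_3,Y_1,\ldots,Y_a]$ be the defining ideal of $\rr(J)$, where $T_i\mapsto f_i$ and $Y_j\mapsto z_j^e$. Let $\A_t$ be the $R$-module of forms $G\in R[T_1,T_2,T_3]$ of degree $t$ with $G(f_1,f_2,f_3)=0$ in $R$. Thus $\bigoplus_t\A_t$ defines $\rr(J_0R)$. The columns of $\psi$ give the equations
$$\ell_1=x^aT_1-y^aT_2+qT_3,\qquad \ell_2=y^bT_1-x^bT_3.$$
Setting every $Y_j$ to zero and reducing coefficients to $R$ defines an $S$-linear map
$$\varepsilon:\J_t\longrightarrow\A_t.$$
\end{notation}

\subsection{The Equations as Multiples of $\ell_2$}

As in \cite{KPU,BM,Weaver}, we first factor out the equation of small degree. Let $A=R[T_1,T_2,T_3]/(\ell_1)$ and set
$$U=\frac{T_1}{y^a},\qquad V=\frac{T_2}{x^a},\qquad c=\frac{q}{x^ay^a}=\sum_{i=1}^a z_i\,x^{-i}y^{i-1-a}.$$
Eliminating $T_2$ or $T_1$ shows that $A_y=R_y[U,T_3]$ and $A_x=R_x[V,T_3]$ are polynomial rings. Since $x$ and $y$ are regular on $R$, both are subrings of $A_{xy}=R_{xy}[U,T_3]$. In this ring, the relation $\ell_1=0$ reads
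\begin{equation}\label{gluing}
V=U+cT_3.
\end{equation}
Moreover, $\ell_2=y^eU-x^bT_3$ is a non-zerodivisor on $A_{xy}$, because its leading coefficient in $U$ is a unit.

\begin{proposition}\label{fractional}
For each $G\in\A_t$ there is a unique $\sigma(G)\in A_x\cap A_y$ with $G=\ell_2\,\sigma(G)$ in $A_{xy}$. It has degree $t-1$ in the $T_i$, and $\sigma$ is $R$-linear.
\end{proposition}

\begin{proof}
Direct computation gives
\begin{gather*}
f_3T_1-f_1T_3=y^a\ell_2,\qquad f_3T_2-f_2T_3=x^a\ell_2-y^b\ell_1,\\
f_2T_1-f_1T_2=x^b\ell_1+q\ell_2.
\end{gather*}
Hence $f_j^tG\equiv T_j^t\,G(f_1,f_2,f_3)=0$ modulo $(\ell_1,\ell_2)$ for every $j$. Now $f_3$ is a unit in $R_y$, and $f_2$ is a unit in $R_x$ because $q$ is nilpotent in $R$. So $G$ is a multiple of $\ell_2$ in both $A_y$ and $A_x$. The two quotients agree in $A_{xy}$, since $\ell_2$ is a non-zerodivisor there. The remaining claims follow for the same reason.
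\end{proof}

\section{Modified Jacobian Dual Iterations}\label{itsec}

In this section we produce an element of $\J_t$ of large degree and show that it is a minimal generator.

\begin{setting}\label{setting2}
In addition to Setting~\ref{setting}, fix $t\geq2$ and assume $e\geq ta$, that is, $b\geq(t-1)a$. If $k$ has characteristic zero, let $\rho=1$. If $k$ has characteristic $p>0$, let $\rho$ be the largest power of $p$ dividing $t-1$. Set
$$\zeta=(z_1\cdots z_a)^{e-\rho},\qquad \delta=(n+t-1)e-(n-2)(t+\rho).$$
\end{setting}

Note that $1\leq\rho\leq t-1<e$. In $k[X]$ we have $(1+X)^{t-1}=(1+X^\rho)^{(t-1)/\rho}$. Hence, in $k$,
\begin{equation}\label{binomials}
\binom{t-1}{\rho}\neq0,\qquad\text{and}\qquad\binom{t-1}{i}=0\ \text{ unless }\rho\mid i.
\end{equation}

\subsection{The Iterated Equations}

\begin{definition}
For $0\leq j\leq t-1$, set
$$F_j=y^{b-ja}\,T_1^{j+1}-x^{b-ja}\,T_2^{j}T_3,$$
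so that $F_0=\ell_2$. For $1\leq j\leq t-1$, the $j$th \textit{modified Jacobian dual} is the $n\times n$ matrix
$$\B_j=\begin{bmatrix}
T_1&-x^{b-ja}T_2^{j-1}T_3&0\\
-T_2&y^{b-ja}T_1^j&0\\
wT_3&0&Z
\end{bmatrix}.$$
Here $w$ is the column with entries $x^{a-i}y^{i-1}$, and $Z$ is diagonal with entries $z_i^{e-1}$.
\end{definition}

These matrices satisfy
$$[x^a\ \ y^a\ \ z_1\ \cdots\ z_a]\cdot\B_j=[\ell_1\ \ F_{j-1}\ \ z_1^e\ \cdots\ z_a^e],\qquad \det\B_j=(z_1\cdots z_a)^{e-1}F_j.$$
Thus the last $a$ columns record the equations of $R$, as in \cite{Weaver}. Each $F_j$ is obtained from $F_{j-1}$ by taking a determinant and removing the socle generator of $\Lambda$. Modulo $(z_1,\ldots,z_a)$, the $F_j$ are the usual Sylvester forms of the binary ideal $(x^by^a,x^e,y^e)$. When $\rho=1$, the element $\zeta F_{t-1}$ below is exactly $\det\B_{t-1}$.

\begin{proposition}\label{lift}
In Setting~\ref{setting2}, there is a homogeneous element $\Phi\in\J_t$ of degree $\delta$ with $\varepsilon(\Phi)=\zeta F_{t-1}$.
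\end{proposition}

\begin{proof}
Write $r=b-(t-1)a\geq 0$. Then $y^rf_1^t=x^{bt}y^e=x^rf_3\,(x^e)^{t-1}$. Also $x^e=f_2-qy^b$, and $y^{bi}f_3=y^{e-ai}f_3^i$ for $1\leq i\leq t-1$. Therefore, in $S$,
\begin{align*}
F_{t-1}(f_1,f_2,f_3)&=x^rf_3\big((f_2-qy^b)^{t-1}-f_2^{t-1}\big)\\
&=\sum_{i=1}^{t-1}\binom{t-1}{i}(-q)^i\,x^ry^{e-ai}\,f_2^{t-1-i}f_3^{i}.
\end{align*}
By \eqref{binomials}, only indices $i$ divisible by $\rho$ contribute. For these we have $q^i\in(z_1^\rho,\ldots,z_a^\rho)$, and so $\zeta q^i\in(z_1^e,\ldots,z_a^e)$. It follows that
$$\zeta F_{t-1}(f_1,f_2,f_3)=\sum_{j=1}^a z_j^e\,H_j(f_1,f_2,f_3)$$
for some homogeneous $H_j\in S[T_1,T_2,T_3]$ of degree $t-1$ in the $T_i$. Take $\Phi=\zeta F_{t-1}-\sum_jY_jH_j$. Its degree is $a(e-\rho)+r+te=\delta$.
\end{proof}

\subsection{The Obstruction}

We next show that the factor $\zeta$ cannot be made smaller. For $G\in\A_t$, expand $\sigma(G)$ in $A_y$ and in $A_x$:
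\begin{equation}\label{expansions}
\sigma(G)=\sum_{i=0}^{t-1}\alpha_i\,U^{t-1-i}T_3^i=\sum_{j=0}^{t-1}\beta_j\,V^{t-1-j}T_3^j.
\end{equation}
Here $\alpha_i\in\Lambda[x,y^{\pm1}]$ and $\beta_j\in\Lambda[x^{\pm1},y]$. Substituting \eqref{gluing} gives
\begin{equation}\label{compare}
\alpha_i=\sum_{j=0}^{i}\binom{t-1-j}{i-j}c^{\,i-j}\beta_j.
\end{equation}
In particular, $\alpha_0=\beta_0$ lies in $\Lambda[x,y]$. Let $\pi(G)\in\Lambda$ be its constant term. The map $\pi:\A_t\to\Lambda$ is $\Lambda$-linear and vanishes on $(x,y)\A_t$.

\begin{proposition}\label{obstruction}
In Setting~\ref{setting2}, we have $\pi(\A_t)\subseteq\zeta\Lambda$ and $\pi(\zeta F_{t-1})=\zeta$.
\end{proposition}

\begin{proof}
For this proof, grade $\Lambda[x^{\pm1},y^{\pm1}]$ by the total degree in $x$ and $y$. Then $c$ is homogeneous of degree $-(a+1)$. Let $\alpha_i'$ and $\beta_i'$ be the components of $\alpha_i$ and $\beta_i$ of degree $-i(a+1)$. They also satisfy \eqref{compare}, and $\beta_0'=\pi(G)$.

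We claim that for $1\leq i\leq t-1$,
$$\beta_i'=0\qquad\text{and}\qquad\binom{t-1}{i}\pi(G)\,c^i=0.$$
By induction, assume that $\beta_j'=0$ for $0<j<i$. Then \eqref{compare} becomes
$$\alpha_i'=\binom{t-1}{i}\pi(G)\,c^i+\beta_i'.$$
Consider the Laurent monomials $x^uy^v$ occurring in the three terms. In $\alpha_i'$ we have $u\geq0$, and hence $v<0$, since the degree is negative. In $\beta_i'$ we have $v\geq0$, and hence $u<0$. In $c^i$ both $u$ and $v$ are negative. These three sets of monomials are pairwise disjoint, so all three terms vanish. This proves the claim.

Now take $i=\rho$. By \eqref{binomials}, we obtain
$$0=\pi(G)\,c^\rho=\sum_{j=1}^a\pi(G)\,z_j^\rho\;x^{-j\rho}y^{(j-1-a)\rho}.$$
The Laurent monomials here are distinct, so $\pi(G)z_j^\rho=0$ for every $j$. The annihilator of $(z_1^\rho,\ldots,z_a^\rho)$ in $\Lambda$ is $\zeta\Lambda$, which gives the first assertion.

For the second, note that $G=\zeta F_{t-1}$ lies in $\A_t$ by Proposition~\ref{lift}. Apply the $R_{xy}$-algebra map $A_{xy}\to R_{xy}$ with $U\mapsto1$ and $T_3\mapsto0$. It sends $T_1$ to $y^a$, $\ell_2$ to $y^e$, and $\sigma(G)$ to $\alpha_0$. The equation $G=\ell_2\sigma(G)$ becomes $\zeta y^{b-(t-1)a}y^{ta}=y^e\alpha_0$. Hence $\alpha_0=\zeta$.
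\end{proof}

\begin{theorem}\label{minimal}
In Setting~\ref{setting2}, the ideal $J^t$ has a minimal relation of degree $\delta$. That is, $\Tor_1^S(J^t,k)_\delta\neq0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{obstruction}, we have $\pi(\m\A_t)\subseteq(z_1,\ldots,z_a)\zeta\Lambda$. This ideal does not contain $\zeta$, as $\zeta\neq0$ in the local ring $\Lambda$. On the other hand, $\pi(\varepsilon(\Phi))=\zeta$. Thus $\varepsilon(\Phi)\notin\m\A_t$, and so $\Phi\notin\m\J_t$. Finally, $\delta\geq te+a(e-\rho)>te$, so Lemma~\ref{relations} applies.
\end{proof}

\begin{remark}
The degree $\delta$ is nearly the largest possible. Let $H$ be any $\m$-primary ideal generated in degree $e$. After extending the field, $H$ contains an ideal $\mathfrak a$ generated by a regular sequence of $n$ forms of degree $e$. Since each $\mathfrak a^i/\mathfrak a^{i+1}$ is free over $S/\mathfrak a$, the ring $S/H^t$ vanishes in degrees above $(t-1)e+n(e-1)$. Hence
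$$\tau_1(H^t)\leq(n+t-1)e-(n-2).$$
This exceeds $\delta$ by $(n-2)(t+\rho-1)$, which does not depend on $e$.
\end{remark}

\section{Powers of Partially Linear Ideals}\label{powersec}

The first $s$ syzygy modules of $J$ are generated in degrees at most $(s+1)e$, whereas $J^t$ has a relation of degree roughly $(n+t-1)e$. The inequality $n+t-1>t(s+1)$ is equivalent to $st\leq n-2$. This is how the threshold arises.

\begin{proposition}\label{criterion}
Adopt Setting~\ref{setting2}, let $s\geq1$ and $d\geq(s+1)e-s$, and set $I=\m^{d-e}J$. Then $I$ is $\m$-primary, generated in degree $d$, and linear for $s$ steps. If $\delta\geq td+2$, then $\Tor_1^S(I^t,k)_\delta\neq0$.
\end{proposition}

\begin{proof}
For $i\leq s$, Proposition~\ref{resolution} gives
$$\tau_i(J)-i\leq(i+1)e-i\leq(s+1)e-s\leq d.$$
So $I$ is linear for $s$ steps by Lemma~\ref{truncation}. Since $I^t=\m^{td-te}J^t$, the same lemma gives $\Tor_1^S(I^t,k)_\delta\cong\Tor_1^S(J^t,k)_\delta$ when $\delta>td+1$. This is nonzero by Theorem~\ref{minimal}.
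\end{proof}

We will use the following estimates. If $2\leq t\leq n-2$, then $\rho\leq t-1$ gives
\begin{equation}\label{estimates}
ta\leq(n-2)^2\qquad\text{and}\qquad(n-2)(t+\rho)\leq(n-2)(2n-5)\leq2n^2-2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $e=\lceil d/(s+1)\rceil$, so that $e\geq2n^2$ and $d\geq(s+1)e-s$. Take $I=\m^{d-e}J$, which does not depend on $t$. Let $t\geq2$ with $st\leq n-2$. By \eqref{estimates}, Setting~\ref{setting2} is satisfied and
$$\delta\ \geq\ \frac{(n+t-1)d}{s+1}-2n^2+2\ =\ td+2+\frac{(n-1-st)\,d}{s+1}-2n^2.$$
The right side is at least $td+2$, because $n-1-st\geq1$ and $d\geq2(s+1)n^2$. Now apply Proposition~\ref{criterion}.
\end{proof}

Proposition~\ref{criterion} often applies in much smaller degrees.

\begin{example}
Let $n=4$, $s=1$, $t=2$, and $e=6$. Then $\rho=1$ in every characteristic, $\delta=24$, and
$$J=\big(x^4y^2,\ \ x^6+xy^4z_1+y^5z_2,\ \ y^6,\ \ z_1^6,\ \ z_2^6\big).$$
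The equation of Proposition~\ref{lift} is
$$\Phi=z_1^5z_2^5\,\big(y^2T_1^2-x^2T_2T_3\big)+x^2y^4\,T_3\,\big(xz_2^5\,Y_1+yz_1^5\,Y_2\big).$$
The ideal $I=\m^5J$ is linearly presented and generated in degree $11$. Its square is generated in degree $22$ and has a minimal relation of degree $24$. No such example exists in fewer variables, by \cite[1.3]{EHU}.
\end{example}

\section{Virtually Linear Resolutions}\label{virtualsec}

We now turn to Theorem~\ref{virtual}. Here we choose the truncation so that the relation of Theorem~\ref{minimal} becomes linear, while taking part in no linear second syzygy.

\begin{proposition}\label{notvirtual}
Let $n\geq3$ and let $H$ be an $\m$-primary ideal generated in a single degree $h\leq D$. Let $G_\bullet$ be its minimal resolution. Assume that $\partial(G_2)\subseteq\m^2G_1$ and that $G_1$ has a summand $S(-D-1)$. Then $I=\m^{D-h}H$ is not virtually linear for two steps.
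\end{proposition}

\begin{proof}
Let $L_\bullet$ be the linear strand of $I$. Lift the inclusion $I\subseteq H$ to the minimal resolutions, and restrict to obtain a map of complexes $\gamma:L_\bullet\to G_\bullet$. Let $\theta:L_1\to S(-D-1)$ be $\gamma_1$ followed by the projection onto the given summand. By Lemma~\ref{truncation}, the map $\Tor_1^S(I,k)_{D+1}\to\Tor_1^S(H,k)_{D+1}$ is surjective, so $\theta\neq0$.

Since $\gamma_1\partial=\partial\gamma_2$, the map $\theta\partial$ sends $L_2$ into $\m^2S(-D-1)$. This module is zero in degree $D+2$, where $L_2$ is generated. Hence $\theta\partial=0$.

Define a sheaf $\mathcal M$ on $\mathbb P^{n-1}$ by the exact sequence
$$0\longrightarrow\mathcal M\longrightarrow\widetilde{L_0}=\OO(-D)^{\mu(I)}\longrightarrow\OO\longrightarrow0,$$
where $\mu(I)$ is the minimal number of generators of $I$. Suppose that $I$ is virtually linear for two steps. Then $\mathcal M$ is the cokernel of $\widetilde{L_2}\to\widetilde{L_1}$, so $\theta$ induces a nonzero map $\mathcal M\to\OO(-D-1)$. However, $\Hom(\OO(-D),\OO(-D-1))=0$, and $\Ext^1(\OO,\OO(-D-1))=0$ because $n\geq3$. Thus $\Hom(\mathcal M,\OO(-D-1))=0$, a contradiction.
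\end{proof}

\begin{proof}[Proof of Theorem~\ref{virtual}]
Choose $e\geq2n^2$ with $e\equiv\rho\pmod t$. By \eqref{estimates}, Setting~\ref{setting2} is satisfied and
$$\delta=t(s+1)e+(n-1-st)e-(n-2)(t+\rho)\geq t(s+1)e.$$
Moreover, $\delta\equiv(n-1)\rho-(n-2)\rho=\rho\pmod t$. As $\rho$ divides $t-1$, it is prime to $t$. We may therefore choose $N\geq2$ with $N\delta\equiv1\pmod t$. Write $N\delta=td+1$. Then $d\geq(s+1)Ne-1/t$, and so $d\geq(s+1)Ne$.

Let $\phi:S\to S$ raise each variable to its $N$th power, and set $K=\phi(J)S$. Since $\phi$ is flat, applying it to the matrices in a minimal resolution of an ideal gives a minimal resolution of the extended ideal. All shifts are multiplied by $N$, and all entries lie in $\m^N$.

Thus $K$ is $\m$-primary and generated in degree $Ne$, and $\tau_i(K)\leq(i+1)Ne\leq d$ for $i\leq s$. By Lemma~\ref{truncation}, the ideal $I=\m^{d-Ne}K$ is linear for $s$ steps.

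By Theorem~\ref{minimal}, the ideal $H=K^t=\phi(J^t)S$ has a minimal relation of degree $N\delta=td+1$. The entries of its resolution lie in $\m^2$. As $I^t=\m^{td-tNe}H$, Proposition~\ref{notvirtual} with $D=td$ completes the proof.
\end{proof}

\begin{remark}\label{onestep}
In Theorem~\ref{virtual}, two steps cannot be replaced by one. Let $I$ be $\m$-primary and generated in degree $d$, let $W=I_d$, and let $\mathcal E$ be the kernel of $W\otimes\OO\to\OO(d)$. Then $I$ is virtually linear for one step exactly when $\mathcal E(1)$ is globally generated. The kernel of $\Sym^tW\otimes\OO\to\OO(td)$ is a quotient of $\mathcal E\otimes\Sym^{t-1}W$, and it maps onto the kernel of $(I^t)_{td}\otimes\OO\to\OO(td)$. So the property passes from $I$ to all of its powers.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{classification}]
Theorem~\ref{yang} shows that (a) implies (b). Powers of $\m$ have linear resolutions, so (b) implies (c). Since $st\geq2$, (c) implies both (d) and (e). If (a) fails, then $n\geq st+2\geq2s+2$. In this case Theorem~\ref{main} contradicts (d), and Theorem~\ref{virtual} contradicts (e).
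\end{proof}

\end{document}
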